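# Algebraic links in the Poincaré sphere and their Alexander polynomials: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campillo, Delgado and Gusein-Zade proved that the Alexander polynomial of a curve on the $E_8$ surface singularity determines the combinatorial type of its minimal resolution, under a restriction on one exceptional curve. They proved the same for the Poincaré series of a collection of divisorial valuations. We give one short proof of both theorems, in a slightly sharper form. It uses no induction on the number of branches, no Puiseux pairs and no classification of resolution graphs.

## 1. Introduction

Let $S=\{z_1^5+z_2^3+z_3^2=0\}\subset(\mathbb C^3,0)$. Its link is the Poincaré sphere. The minimal resolution $X_0\to S$ has exceptional curves $D_1,\dots,D_8$. The curves numbered $1,2,3,5,6,7,8$ form a chain in this order, and $D_4$ meets $D_3$. Every resolution is obtained from $X_0$ by blowing up points. A point of an exceptional divisor is *free* if it lies on one exceptional curve, and *satellite* if it lies on two. A *curvette* at an exceptional curve is a branch on $S$ whose strict transform is smooth and meets that curve transversally at a free point.

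We consider two kinds of objects:

* curve germs $C=C_1\cup\dots\cup C_r$ on $S$, with numbered branches;
* collections $V=(v_1,\dots,v_r)$ of distinct divisorial valuations.

Each has a Poincaré series, $P_C$ or $P_V$, in variables $t_1,\dots,t_r$. For $r\ge2$, $P_C$ is the Alexander polynomial of the link of $C$. For $r=1$ it is that polynomial divided by $1-t$ [4].

The *combinatorial type* of $C$ or $V$ is the dual graph of its minimal (embedded) resolution, weighted by self-intersections, with numbered arrows for the $C_i$ or numbered marks for the $v_i$. For a curve it determines the topological type of the link, by plumbing.

### Known results

**Theorem A** (Campillo, Delgado, Gusein-Zade [1, Theorems 1–4]). *Among curves whose minimal resolution blows up no free point of $D_8\subset X_0$, the series $P_C$ determines the combinatorial type. The same holds for collections of divisorial valuations and the series $P_V$.*

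Examples in [1] show that some restriction is necessary. In [2] the same authors extend the result to Weil–Poincaré series on all rational double points, and observe that one may avoid $D_6$ instead of $D_8$. The analogue for plane curves is due to Yamamoto [10]. A simpler proof of it, and the divisorial version in the plane, are in [3]. I know of no proofs of Theorem A other than those of [1, 2].

### What is new

The *contact vector* of a branch $B$ is $a(B)=(B_0\cdot D_k)_{k=1}^8$, where $B_0\subset X_0$ is the strict transform of $B$. Its support is one vertex, or two adjacent vertices, of the $E_8$ graph. The contact vector of a divisorial valuation is that of a curvette at its divisor. Let $\varepsilon_1,\dots,\varepsilon_8$ be the standard basis of $\mathbb Z^8$.

**Theorem B.** *Let two curves on $S$, or two collections of divisorial valuations, have the same Poincaré series. Then they have the same combinatorial type, unless for some $i$ and some integer $s\ge1$ their $i$-th members have contact vectors $s\varepsilon_6$ and $2s\varepsilon_8$, in some order.*

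A branch with contact vector $2s\varepsilon_8$ meets $D_8$ at a free point with intersection number at least $2$. That point is blown up in every resolution on which the branch is a curvette. So **Theorem B implies Theorem A**. It also gives the variant in which no branch passes through a free point of $D_6$.

The main contribution is the proof, which simplifies each part of the argument in [1].

1. *Several branches.* In [1], as in [3], branches are removed one at a time. This requires finding a factor of $P_C$ that comes from a vertex carrying an arrow. Such factors can be absent, which leads in [1] to several special configurations. We obtain all intersection numbers directly. Their products come from a limit at $t=1$, and their ratios from one minimum (Proposition 2).
2. *One branch.* The five cases of [1], with their formulas for semigroup generators, are replaced by one rule for the next multiplicity, formula (7).
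3. *Divisorial valuations.* These need no analysis of their own. Two limits at $t=1$ reduce them to curves.

## 2. Standard facts

Let $X$ be a resolution, with exceptional curves $D_\sigma$ and dual tree $\Gamma$. Let $d_\sigma$ be the number of edges at $\sigma$. The matrix $A=-(D_\sigma\cdot D_\tau)$ is positive definite, and its inverse $(m_{\sigma\tau})$ has positive integer entries. We write $M_0$ for this inverse when $X=X_0$.

**Orders and intersection numbers.** The ring $\mathcal O_{S,0}$ is factorial, so each branch $B$ has an equation $f_B$. The divisor of $f_B$ on $X$ has intersection number zero with every $D_\tau$. Hence, if $\widetilde B$ is the strict transform,
$$\operatorname{ord}_{D_\sigma}f_B=\sum_\tau m_{\sigma\tau}\,(\widetilde B\cdot D_\tau).\tag{1}$$
Let $v_B$ be the order of vanishing along a parametrization of $B$, and put $B\cdot B'=v_B(f_{B'})$. By (1), curvettes at $D_\sigma$ and $D_\tau$ with disjoint strict transforms have intersection number $m_{\sigma\tau}$. For any two distinct branches, (1) on $X_0$ and Noether's formula [6, §3.3] give
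$$B\cdot B'=a(B)^{T}M_0\,a(B')+\sum_p e_p(B)\,e_p(B').\tag{2}$$
Here $p$ runs over the common points of the strict transforms, on $X_0$ or infinitely near, and $e_p$ denotes multiplicity at $p$.

**Product formulas.** Let $X$ be any resolution of $C$ or $V$. Let $D_{\sigma_i}$ be the exceptional curve that meets $\widetilde C_i$, or that defines $v_i$. Put $\mathbf m_\sigma=(m_{\sigma\sigma_1},\dots,m_{\sigma\sigma_r})$. Then
$$P_V=\prod_{\sigma}(1-\mathbf t^{\mathbf m_\sigma})^{d_\sigma-2},\qquad 
P_C=\prod_{\sigma}(1-\mathbf t^{\mathbf m_\sigma})^{d_\sigma-2}\prod_{i=1}^r(1-\mathbf t^{\mathbf m_{\sigma_i}}).\tag{3}$$
These are the A'Campo type formulas; see [4, 5], and [7, Theorem 12.1] for the Alexander polynomial. They compute the series from the graph and are also the starting point of [1]. The problem is to invert them.

**The value semigroup.** For one branch, $P_B=\sum t^n$ by definition, the sum being over the finite values $n$ of $v_B$. All large integers are values, so
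$$\lim_{t\to1}\,(1-t)P_B(t)=1.\tag{4}$$

## 3. Separating the branches

The following lemma is known (see [8]). We include a proof.

**Lemma 1.** *For all vertices $\alpha,\beta,\nu$ of $\Gamma$ we have $m_{\alpha\beta}\ge m_{\alpha\nu}m_{\nu\beta}/m_{\nu\nu}$. Equality holds if $\nu$ lies on the path from $\alpha$ to $\beta$.*

*Proof.* This is clear if $\nu\in\{\alpha,\beta\}$. Otherwise let $A'$ be $A$ with row and column $\nu$ deleted. By block inversion, the difference of the two sides is the $(\alpha,\beta)$ entry of $(A')^{-1}$.

For large $c$, the matrix $N=I-A'/c$ has nonnegative entries and eigenvalues in $[0,1)$. So $(A')^{-1}=c^{-1}\sum_{k\ge0} N^k$ has nonnegative entries. Moreover $A'$ is block diagonal, with one block for each component of $\Gamma\setminus\{\nu\}$. So the entry vanishes when $\nu$ separates $\alpha$ from $\beta$. ∎

**Proposition 2.** *For every curve $C$, the series $P_C$ determines the numbers $\ell_{ij}=C_i\cdot C_j$ $(i\neq j)$ and the series $P_{C_i}$.*

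*Proof.* Let $r\ge2$ and fix $i$. Since $\ell_{ij}=m_{\sigma_i\sigma_j}$, formula (3) gives the Torres formula (cf. [9])
$$P_C\big|_{t_j=1\ (j\ne i)}=P_{C_i}(t_i)\prod_{j\ne i}(1-t_i^{\ell_{ij}}).\tag{5}$$
So it suffices to find the $\ell_{ij}$. Divide (5) by $(1-t_i)^{r-2}$ and let $t_i\to1$. By (4), the limit is $\prod_{j\ne i}\ell_{ij}$. This settles $r=2$. For $r\ge3$, it remains to find the vector $(\ell_{ij})_{j\ne i}$ up to a positive factor.

The expression $P_C=\prod_{\mathbf m}(1-\mathbf t^{\mathbf m})^{\kappa(\mathbf m)}$ is unique, as one sees by comparing terms of lowest degree. Divide each exponent $\mathbf m$ by its $i$-th coordinate and collect terms. This shows that $P_C$ determines the formal sum of vectors
$$W=\sum_\sigma(\delta_\sigma-2)\,[q_\sigma],\qquad q_\sigma=\mathbf m_\sigma/m_{\sigma\sigma_i},$$
where $\delta_\sigma$ is the number of edges and arrows at $\sigma$.

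Let $\alpha$ be a leaf without arrows, with neighbour $\beta$. Every path from $\alpha$ to a vertex $\sigma_j$ passes through $\beta$, so $q_\alpha=q_\beta$ by Lemma 1. Erase $\alpha$, keeping the vectors $q_\sigma$ of the other vertices. This removes the term $-[q_\alpha]$ and lowers $\delta_\beta$ by one, so $W$ is unchanged.

Repeat until every leaf carries an arrow. Now every $\delta_\sigma$ is at least $2$. Hence the vectors occurring in $W$ are exactly the $q_\sigma$ of the *forks*, that is, of the vertices of the pruned tree with $\delta_\sigma\ge3$.

Walk into the pruned tree from the $i$-th arrow, and let $\nu$ be the first fork reached (possibly $\nu=\sigma_i$). It exists because $r\ge3$. It lies on the path from $\sigma_i$ to every fork, and on the path from $\sigma_i$ to every $\sigma_j$ with $j\ne i$. So for every fork $\sigma$ and every $j$, Lemma 1 gives
$$m_{\sigma\sigma_j}\ge\frac{m_{\sigma\nu}}{m_{\nu\nu}}\,m_{\nu\sigma_j},\qquad\text{with equality for }j=i.$$
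Thus $q_\sigma\ge q_\nu$ in every coordinate. So $q_\nu$ is the least vector occurring in $W$, and is determined by $P_C$. Finally, Lemma 1 gives
$$\ell_{ij}=\frac{m_{\sigma_i\nu}}{m_{\nu\nu}}\,m_{\nu\sigma_j}\qquad(j\ne i).$$
Hence $(\ell_{ij})_{j\ne i}$ is proportional to $q_\nu$ with its $i$-th coordinate omitted. ∎

## 4. One branch

Let $B$ be a branch with contact vector $a$. Starting from $X_0$, let $p_n\in X_n$ be the point where the strict transform $B_n$ meets the exceptional divisor, and let $e_n$ be the multiplicity of $B_n$ there. Let $X_{n+1}$ be the blow-up of $p_n$, with new exceptional curve $E_n$. We call $(a;e_0,e_1,\dots)$ the *type* of $B$.

Blowing up $p_n$ lowers by $e_n$ the intersection number of the branch with each exceptional curve through $p_n$, and $B_{n+1}\cdot E_n=e_n$. An exceptional curve contains $p_n$ exactly when it meets $B_n$. By induction and (1) we obtain:

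> **(∗)** The data $a,e_0,\dots,e_{n-1}$ determine the weighted dual graph of $X_n$, the intersection numbers of $B_n$ with the exceptional curves, which of these curves contain $p_n$, and the orders of $f_B$ along them.

Let $w_n$ be the sum of the orders of $f_B$ along the exceptional curves through $p_n$. Then $\operatorname{ord}_{E_n}f_B=w_n+e_n$, so $w_{n+1}\ge w_n+e_n$. Put
$$F_n=\prod_\sigma\bigl(1-t^{\operatorname{ord}_{D_\sigma}f_B}\bigr)^{d_\sigma-2},$$
the product being over the dual graph of $X_n$.

Blowing up a satellite point subdivides an edge, so it does not change this product. Blowing up a free point $p_n$ attaches a leaf, so it multiplies the product by $(1-t^{w_n})/(1-t^{w_n+e_n})$. For large $N$, formula (3) says that $P_B=F_N\cdot(1-t^{w_N})$, and $w_N\to\infty$. Hence for every $n$ we have, in $\mathbb Z[[t]]$,
$$P_B=F_n\prod_{j\ge n,\ p_j\text{ free}}\frac{1-t^{w_j}}{1-t^{w_j+e_j}}.\tag{6}$$
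Below, $\operatorname{ord}_t$ is the order of a power series, with $\operatorname{ord}_t0=\infty$.

**Proposition 3.** *The series $P_B$ and the contact vector $a$ determine the type of $B$.*

*Proof.* Suppose that $e_0,\dots,e_{n-1}$ are known. Then so are $F_n$, $w_n$ and the other data in (∗).

If $p_n$ is satellite, $B_n$ cannot be tangent to both exceptional curves through it. So $e_n$ is the smaller of the two intersection numbers.

If $p_n$ is a free point of the curve $D$, put $b=B_n\cdot D$, so that $e_n\le b$. By (6), the known series $G=P_B/\bigl(F_n\cdot(1-t^{w_n})\bigr)$ satisfies
$$G=(1-t^{w_n+e_n})^{-1}\bigl(1+O(t^{w_{n+1}})\bigr).$$
So $\operatorname{ord}_t(G-1)\ge w_n+e_n$. If $e_n<b$, then $p_{n+1}$ lies on $D$ as well as on $E_n$. In that case $w_{n+1}>w_n+e_n$, and so $\operatorname{ord}_t(G-1)=w_n+e_n$. Thus, whether $e_n<b$ or $e_n=b$,
$$e_n=\min\{\,b,\ \operatorname{ord}_t(G-1)-w_n\}.\tag{7}$$
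This determines $e_n$. ∎

The next proposition is the only place where the shape of the $E_8$ graph is used.

**Proposition 4.** *If two branches have the same series and different contact vectors, then these vectors are $s\varepsilon_6$ and $2s\varepsilon_8$ for some $s\ge1$.*

*Proof.* Let $x,y,z,u$ be the orders of $f_B$ along $D_8,D_1,D_4,D_3$, and let $w=w_0$. By (6),
$$P_B=\frac{1-t^u}{(1-t^x)(1-t^y)(1-t^z)}\,\bigl(1+O(t^{w})\bigr).\tag{8}$$
By (1), the numbers $x,y,z,u$ are the scalar products of $a$ with the first four rows of this table of entries of $M_0$, the inverse Cartan matrix of $E_8$.

| $k$ | 1 | 2 | 3 | 5 | 6 | 7 | 8 | 4 |
|---|---|---|---|---|---|---|---|---|
| $m_{8k}$ (for $x$) | 2 | 4 | 6 | 5 | 4 | 3 | 2 | 3 |
| $m_{1k}$ (for $y$) | 4 | 7 | 10 | 8 | 6 | 4 | 2 | 5 |
| $m_{4k}$ (for $z$) | 5 | 10 | 15 | 12 | 9 | 6 | 3 | 8 |
| $m_{3k}$ (for $u$) | 10 | 20 | 30 | 24 | 18 | 12 | 6 | 15 |
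| $m_{kk}$ | 4 | 14 | 30 | 20 | 12 | 6 | 2 | 8 |
| slope $m_{1k}/m_{8k}$ | 2 | 7/4 | 5/3 | 8/5 | 3/2 | 4/3 | 1 | 5/3 |

*Step 1: among branches whose contact vector is not a multiple of $\varepsilon_8$, the series determines $a$.* For such a branch the table gives
$$x<y<z,\qquad y\le2x,\qquad z>\tfrac32x,\qquad u\ge x+y,\qquad w\ge2x.$$
The last inequality follows from $w\ge\sum_k m_{kk}a_k$ if $a_8=0$, and from $w=9a_7+5a_8$ otherwise. So (8) gives
$$P_B\equiv1+t^x+t^y+t^z\pmod{t^{2x}}.\tag{9}$$
Hence $P_B$ determines $x=\operatorname{ord}_t(P_B-1)$ and $y=\min\{2x,\ \operatorname{ord}_t(P_B-1-t^x)\}$.

The slopes decrease strictly along the chain $1,2,3,5,6,7,8$. So $(x,y)$ is a positive combination of one, or two consecutive, vectors $(m_{8k},m_{1k})$ of the chain in at most one way. If $y/x\ne5/3$, then $a_4=0$, and this determines $a$.

If $y/x=5/3$, then $a$ is supported in $\{3,4\}$, and the table gives $z\le x+y\le w$. By (8),
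$$(1-t^x)(1-t^y)P_B\equiv1+t^z\pmod{t^{x+y}}.$$
Since $z\le x+y$, this determines $z$. Then $a_3=x+y-z$ and $a_4=2z-5x$.

*Step 2: multiples of $\varepsilon_8$.* Let $B'$ have contact vector $h\varepsilon_8$. Its point $p_0$ is free, with $w_0=2h$. So (6) gives
$$P_{B'}=\frac{1-t^{6h}}{(1-t^{2h})(1-t^{3h})}\bigl(1+O(t^{2h+1})\bigr).$$
Thus $\operatorname{ord}_t(P_{B'}-1)=2h$, and different multiples of $\varepsilon_8$ give different series. By (2), $B'$ has intersection number $3h$ with a curvette at $D_4$. So $3h$ is a value of $v_{B'}$, and $t^{3h}$ occurs in $P_{B'}$.

Now suppose $P_{B'}=P_B$ with $B$ as in Step 1. Then $x=2h$, and $t^{3x/2}$ occurs in (9). Since $z>\frac32x$, we get $y=\frac32x$. By the table of slopes, $a=s\varepsilon_6$ for some $s$. Then $2h=x=4s$. ∎

## 5. Proof of Theorem B

Take two objects with the same series, and assume that they are not in the exceptional situation of the theorem. We call a quantity *known* once we have shown that it is the same for both.

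### Curves

By Proposition 2, the series $P_{C_i}$ and the numbers $\ell_{ij}$ are known. By Propositions 4 and 3, so is the type of each $C_i$.

We finish with the classical argument for plane curves. Suppose $C_i$ and $C_j$ share exactly the first $c_{ij}\ge0$ of their points $p_n$. By (2),
$$\ell_{ij}=a(C_i)^TM_0\,a(C_j)+\sum_{n<c_{ij}}e_n(C_i)\,e_n(C_j).$$
The terms of the sum are positive, so $c_{ij}$ is known. Thus we know which of the points $p_n(C_i)$ coincide. By (∗) we also know the exceptional curves through each of these points, and their intersection numbers with the branches.

The minimal embedded resolution blows up exactly those points $p_n(C_i)$ at which the total transform of $C$ does not have normal crossings. These are the points at which the strict transform of $C$ and the reduced exceptional divisor have local intersection number greater than $1$. So we know the sequence of blow-ups, the exceptional curves through each centre, and the curve that each branch finally meets. This gives the weighted dual graph with its numbered arrows.

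### Divisorial valuations

Let $X$ be the minimal resolution of $V$. Choose a curvette $C_i$ at each $D_{\sigma_i}\subset X$. Put $\ell_{ij}=m_{\sigma_i\sigma_j}$, now also for $i=j$. By (3), the series of a subcollection of $V$ is obtained from $P_V$ by setting the other variables equal to $1$.

By (3) and (4),
$$P_{v_i}=\frac{P_{C_i}}{1-t^{\ell_{ii}}},\qquad\lim_{t\to1}\,(1-t)^2P_{v_i}(t)=\frac1{\ell_{ii}}.$$
So $\ell_{ii}$ and $P_{C_i}$ are known.

For $i\ne j$, the polynomial $P_{C_i\cup C_j}$ has value $\ell_{ij}$ at $(1,1)$, by (4) and (5). So (3) gives
$$\lim_{t\to1}\,(1-t)^2P_{(v_i,v_j)}(t,t)=\frac{\ell_{ij}}{(\ell_{ii}+\ell_{ij})(\ell_{jj}+\ell_{ij})}.$$
Taking reciprocals, we see that the sum of the two numbers $\ell_{ij}$ and $\ell_{ii}\ell_{jj}/\ell_{ij}$ is known. Their product is known too. Since $(m_{\sigma\tau})$ is positive definite, $\ell_{ij}$ is the smaller of the two. So $\ell_{ij}=C_i\cdot C_j$ is known.

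As in the case of curves, we now know the types of the $C_i$ and which of their points coincide. It remains to find the number $N_i\ge0$ of points $p_n(C_i)$ that are blown up in $X$.

Take a second curvette at another free point of $D_{\sigma_i}\subset X$. It shares exactly these $N_i$ points with $C_i$. It has the same contact vector as $C_i$ and the same multiplicities at these points, because these are intersection numbers on $X$ with the total transforms of the $D_k$ and the $E_n$. So (2) gives
$$\ell_{ii}=a(C_i)^TM_0\,a(C_i)+\sum_{n<N_i}e_n(C_i)^2,$$
and $N_i$ is known.

If $N_i>0$, then $D_{\sigma_i}$ is the curve created by blowing up $p_{N_i-1}(C_i)$. If $N_i=0$, it is the curve $D_k$ with $a(C_i)=\varepsilon_k$. By minimality, $X$ is obtained by blowing up exactly the points $p_n(C_i)$ with $n<N_i$, $1\le i\le r$. So its weighted dual graph and the marked vertices are known. ∎

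## 6. Remarks

**The exception occurs.** The example of [1] compares a curvette at $D_6$ with a branch of type $(2\varepsilon_8;2,2,1,1,\dots)$. Formula (6) gives the same series for both:
$$\frac{(1-t^{12})(1-t^{18})}{(1-t^4)(1-t^6)(1-t^9)}.$$

**The plane case follows too.** Replace $S$ by $(\mathbb C^2,0)$ and $X_0$ by the blow-up of the origin. The contact vector is then the multiplicity $a$ of the branch. We have $F_0=(1-t^a)^{-2}$ and $w_0=a$, so (6) gives $a=\operatorname{ord}_t(P_B-1)$. This replaces Proposition 4, and the rest of the argument is unchanged. So it also proves Yamamoto's theorem [10] and its divisorial analogue [3], neither of which was used above.

## References

1. A. Campillo, F. Delgado, S. M. Gusein-Zade, *Algebraic links in the Poincaré sphere and the Alexander polynomials*, arXiv:1804.03419.
2. A. Campillo, F. Delgado, S. M. Gusein-Zade, *Weil–Poincaré series and topology of collections of valuations on rational double points*, arXiv:2112.00714.
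3. A. Campillo, F. Delgado, S. M. Gusein-Zade, *The Poincaré series of divisorial valuations in the plane defines the topology of the set of divisors*, arXiv:0806.4492.
4. A. Campillo, F. Delgado, S. M. Gusein-Zade, *Poincaré series of curves on rational surface singularities*, Comment. Math. Helv. 80 (2005), 95–102.
5. A. Campillo, F. Delgado, S. M. Gusein-Zade, *Poincaré series of a rational surface singularity*, Invent. Math. 155 (2004), 41–53.
6. E. Casas-Alvero, *Singularities of Plane Curves*, London Math. Soc. Lecture Note Ser. 276, Cambridge Univ. Press, 2000.
7. D. Eisenbud, W. Neumann, *Three-Dimensional Link Theory and Invariants of Plane Curve Singularities*, Ann. of Math. Studies 110, Princeton Univ. Press, 1985.
8. E. R. García Barroso, P. D. González Pérez, P. Popescu-Pampu, *Ultrametric spaces of branches on arborescent singularities*, arXiv:1605.02229.
9. G. Torres, *On the Alexander polynomial*, Ann. of Math. 57 (1953), 57–89.
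10. M. Yamamoto, *Classification of isolated algebraic singularities by their Alexander polynomials*, Topology 23 (1984), 277–287.
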